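\documentclass{amsart}

\title[On the Schur coefficients of Macdonald and Jack polynomials]{On the Schur coefficients of Macdonald and Jack polynomials and the conjectures of Alexandersson, Haglund and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\begin{abstract}
Alexandersson, Haglund and Wang conjectured that the Schur coefficients of a Jack polynomial, expanded in either of two binomial bases, give nonnegative integer sequences with real-rooted generating polynomials. We give a branching rule for the Schur coefficients of Macdonald polynomials in which every branching coefficient is a product of binomials. We use it to prove both conjectures for every Jack polynomial when the Schur function is indexed by a hook. We also prove the nonnegativity in the second conjecture whenever the Schur index has at most two parts larger than one. Finally, we show for every $\mu$ that $P_\mu(x;q,q^k)$ is not Schur positive if $0<k<\mu_1-1$ and $k$ is not an integer. We do not settle the conjectures for arbitrary Schur indices.
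\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\mu(x;q,t)$ form a two-parameter basis of the ring of symmetric functions \cite{Mac}. They reduce to Schur functions at $q=t$, and to Jack polynomials when $t=q^\alpha$ and $q\to1$. Their monomial coefficients are given by a tableau formula whose weights are explicit products. Their Schur coefficients are much less well understood, even in the Jack limit.

Let $\lambda,\mu$ be partitions of $n\geq 1$, let $J_\mu$ be the integral form of $P_\mu$, and let $\langle\cdot,\cdot\rangle$ be the Hall inner product. Put
\begin{equation*}
g_{\mu\lambda}(q,t)=\langle J_\mu(x;q,t),s_\lambda\rangle,\qquad
f_{\mu\lambda}(\alpha)=\lim_{q\to1}\frac{g_{\mu\lambda}(q,q^\alpha)}{(1-q)^n}
=\bigl\langle \alpha^nJ_\mu^{(1/\alpha)},s_\lambda\bigr\rangle .
\end{equation*}
Haglund conjectured that $g_{\mu\lambda}(q,q^k)/(1-q)^n\in\N[q]$ for every positive integer $k$. Alexandersson, Haglund and Wang proposed two statements that explain the case $q=1$ for all $k$ at once.

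\begin{conjecture}[\cite{AHW}]\label{conj}
Define $a_j$ and $b_j$ by
\begin{equation*}
f_{\mu\lambda}(\alpha)=\sum_{j=0}^{n-1}a_j\binom{\alpha+j}{n}=\sum_{j=1}^{n}b_{n-j}\binom{\alpha}{j}j!.
\end{equation*}
\begin{enumerate}
\item[(A)] The $a_j$ are nonnegative integers, and $\sum_j a_jz^j$ is real-rooted.
\item[(B)] The $b_j$ are nonnegative integers, and $\sum_j b_{n-j}z^j$ is real-rooted.
\end{enumerate}
\end{conjecture}

Here the zero polynomial counts as real-rooted. The paper \cite{AHW} treats $\mu=(n)$, and gives rook-theoretic interpretations in some cases with $\lambda=\mu$. Special cases of Haglund's conjecture were proved by Yoo \cite{Y1,Y2}, including $\mu$ with one row or two columns, and by Bhattacharya \cite{Bh}, for multiplicity one pairs. Haglund and Wilson \cite{HW} gave a signed tableau formula for all $g_{\mu\lambda}$. Recent work on related positivity questions can be found in \cite{BDHT,HKOY}.

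In this paper $\mu$ is arbitrary, and we remove the columns of $\lambda$ one at a time. The coefficient attached to one such step is a sum of products of two skew Macdonald polynomials with plethystic substitutions. The main observation is that this sum is a special case of one that is known to factor \cite{CNO,RW}.

To describe the rule, let $\lambda^-$ denote $\lambda$ with its first column deleted. The hook products $c_\nu,c'_\nu$ and the statistic $n(\nu)$ are recalled in Section \ref{sec:background}.

\begin{theorem}\label{thm:branch}
For partitions $\mu,\nu$, define
\begin{equation*}
w_{\mu\nu}=\frac{(-1)^{|\mu|-|\nu|}\,t^{n(\nu)}}{c_\nu c'_\nu}
\prod_{(i,j)\in\nu}\bigl(1-q^{\nu_i-j+1}t^{\mu'_j-i+1}\bigr)
\prod_{(i,j)\in\mu}\bigl(t^{i-\nu'_j}-q^{\mu_i-j}\bigr).
\end{equation*}
Then
\begin{equation}\label{eq:branch}
g_{\mu\lambda}=\sum_{\nu\,\vdash\,|\lambda^-|}w_{\mu\nu}\,g_{\nu\lambda^-}.
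\end{equation}
Consequently $g_{\mu\lambda}=\sum\prod_{j=1}^{\lambda_1}w_{\nu^{(j-1)}\nu^{(j)}}$, where the sum is over sequences of partitions $\mu=\nu^{(0)},\nu^{(1)},\dots,\nu^{(\lambda_1)}=\varnothing$ with $|\nu^{(j-1)}|-|\nu^{(j)}|=\lambda'_j$.
\end{theorem}

When $\lambda$ is a hook, only one term of \eqref{eq:branch} survives.

\begin{theorem}\label{thm:hook}
Let $\mu\vdash n$ and $N=\mu_1$, and let $\lambda=(m+1,1^{n-m-1})$. If $m\geq N$ then $g_{\mu\lambda}=0$. If $0\le m<N$ then
\begin{equation}\label{eq:hookq}
g_{\mu\lambda}=\binom{N-1}{m}_{\!q}\ \prod_{j=1}^{m}\bigl(1-q^{m+1-j}t^{\mu'_j}\bigr)
\prod_{j=m+1}^{N}\bigl(q^{j-m-1}-t^{\mu'_j}\bigr)
\prod_{\substack{(i,j)\in\mu\\ i\geq2}}\bigl(q^{j-1}-t^{i-1}\bigr),
\end{equation}
and hence
\begin{equation}\label{eq:hook1}
f_{\mu\lambda}(\alpha)=\binom{N-1}{m}\prod_{j=1}^{N}\bigl(\mu'_j\alpha+m+1-j\bigr)
\prod_{\substack{(i,j)\in\mu\\ i\geq2}}\bigl((i-1)\alpha+1-j\bigr).
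\end{equation}
\end{theorem}

Given $\lambda,\mu\vdash n$, delete from both the longest initial sequence of rows on which they agree. We call the resulting partitions $\bar\lambda,\bar\mu$ the \emph{tails} of the pair. If $\lambda$ is a hook then $\bar\lambda$ is a hook or empty, and if $\lambda_3\le1$ then $\bar\lambda_3\le1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item If $\bar\lambda$ is a hook or is empty, then both parts of Conjecture \ref{conj} hold.
\item If $\bar\lambda_3\le1$, then all the $b_j$ are nonnegative integers.
\end{enumerate}
\end{theorem}

The product formula also shows that, for every $\mu$ with $\mu_1\geq2$, the integrality of $k$ in Haglund's conjecture cannot be dropped.

\begin{theorem}\label{thm:real}
Let $\mu$ be a partition, and let $k$ be a real number with $0<k<\mu_1-1$ and $k\notin\Z$. Then there is a partition $\lambda$ such that $f_{\mu\lambda}(k)<0$, and $g_{\mu\lambda}(q,q^k)<0$ for all $0<q<1$.
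\end{theorem}

These results fall short of settling Conjecture \ref{conj} or Haglund's conjecture. Theorem \ref{thm:branch} applies to all pairs, but its terms can have both signs, and we have not been able to control the cancellation for general $\lambda$.

\section{Background on symmetric functions}\label{sec:background}

Our notation follows \cite{Mac}. We write $(i,j)\in\mu$ when $1\le j\le\mu_i$. The length of $\mu$ is $\ell(\mu)$, and $n(\mu)=\sum_i(i-1)\mu_i$. We put $(x)_r=x(x+1)\cdots(x+r-1)$, and square brackets denote plethystic substitution. Set
\begin{equation*}
c_\mu=\prod_{(i,j)\in\mu}\bigl(1-q^{\mu_i-j}t^{\mu'_j-i+1}\bigr),\qquad
c'_\mu=\prod_{(i,j)\in\mu}\bigl(1-q^{\mu_i-j+1}t^{\mu'_j-i}\bigr),
\end{equation*}
so that $J_\mu=c_\mu P_\mu=c'_\mu Q_\mu$. The coefficient $\langle P_\mu,s_\lambda\rangle$ equals $1$ for $\lambda=\mu$, and vanishes unless $\lambda\le\mu$ in dominance order. In particular it vanishes if $\lambda_1>\mu_1$ or $\ell(\lambda)<\ell(\mu)$. By \cite{KS}, the polynomial $f_{\mu\lambda}$ has integer coefficients, degree at most $n$, and no constant term. Hence the numbers $a_j$ and $b_j$ are always integers.

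Let $H=\sum_{i\geq0}h_i$. We need the following facts from \cite[Ch.~VI, \S\S6--7]{Mac}:
\begin{gather}
P_\mu[X+A]=\sum_\kappa P_{\mu/\kappa}[A]P_\kappa[X],\qquad
P_\kappa[X]\,H\Bigl[XB\frac{1-t}{1-q}\Bigr]=\sum_\nu Q_{\nu/\kappa}[B]P_\nu[X],\label{eq:skew}\\
Q_\nu\Bigl[\frac{1-u}{1-t}\Bigr]=\frac1{c'_\nu}\prod_{(i,j)\in\nu}\bigl(t^{i-1}-uq^{j-1}\bigr).\label{eq:spec}
\end{gather}

\begin{lemma}\label{lem:tail}
Suppose $\lambda_i=\mu_i$ for $i\le p$, and let $\hat\lambda,\hat\mu$ be obtained by deleting these $p$ rows. Then
\begin{equation*}
g_{\mu\lambda}=g_{\hat\mu\hat\lambda}\prod_{\substack{(i,j)\in\mu\\ i\le p}}\bigl(1-q^{\mu_i-j}t^{\mu'_j-i+1}\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
It suffices to take $p=1$. The only horizontal strip of size $\mu_1$ that can be removed from $\mu$ is $\mu/\hat\mu$. It meets every column, so its branching coefficient is $1$ by \cite[VI, (6.24)]{Mac}. Thus the coefficient of $x_1^{\mu_1}$ in $P_\mu$ is $P_{\hat\mu}(x_2,x_3,\dots)$. Taking the same coefficient in the Schur expansion of $P_\mu$ gives $\langle P_\mu,s_\lambda\rangle=\langle P_{\hat\mu},s_{\hat\lambda}\rangle$. The product in the statement is $c_\mu/c_{\hat\mu}$.
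\end{proof}

\begin{definition}
For partitions $\nu,\mu$, let
\begin{equation*}
E_{\nu\mu}=\sum_{(i,j)\in\nu}q^{\nu_i-j}t^{\mu'_j-i+1}+\sum_{(i,j)\in\mu}q^{j-\mu_i-1}t^{i-\nu'_j}.
\end{equation*}
Let $\mathcal N_{\nu\mu}(u)$ be the product of $1-u\xi$ over the $|\nu|+|\mu|$ monomials $\xi$ in this sum.
\end{definition}

There is a second, standard expression for $E_{\nu\mu}$; see \cite[Lemma 6]{CO}. With $B_\nu=\sum_{(i,j)\in\nu}q^{j-1}t^{1-i}$ and $B^*_\mu=\sum_{(i,j)\in\mu}q^{1-j}t^{i-1}$, it reads
\begin{equation}\label{eq:ext}
E_{\nu\mu}=B_\nu+q^{-1}tB^*_\mu-(1-q^{-1})(1-t)B_\nu B^*_\mu .
\end{equation}

The summation we need is the vertex operator formula of Carlsson, Nekrasov and Okounkov. We state it in terms of skew functions, the form in which it is used by Rains and Warnaar.

\begin{theorem}[\cite{CNO,RW}]\label{thm:CNO}
For all partitions $\mu,\nu$,
\begin{equation*}
\sum_\kappa P_{\mu/\kappa}\Bigl[\frac{t-q/u}{1-t}\Bigr]\,Q_{\nu/\kappa}\Bigl[\frac{1-u}{1-t}\Bigr]
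=\frac{(-q/u)^{|\mu|}q^{n(\mu')}t^{n(\nu)}}{c_\mu c'_\nu}\,\mathcal N_{\nu\mu}(u).
\end{equation*}
\end{theorem}

\section{The column expansion}

This section contains the proofs of Theorems \ref{thm:branch} and \ref{thm:hook}. We begin with the adjoint form of Bernstein's construction of Schur functions \cite[I.5, Ex.~29]{Mac}.

\begin{lemma}\label{lem:bernstein}
If $\lambda\vdash n$ and $F$ is a homogeneous symmetric function of degree $n$, then
\begin{equation*}
\langle F,s_\lambda\rangle=(-1)^{\ell(\lambda)}\bigl\langle H[X]\,F[X-1],\,s_{\lambda^-}\bigr\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Write $\ell=\ell(\lambda)$. Expanding the dual Jacobi--Trudi determinant along its first row gives $s_\lambda=\sum_{i\geq0}(-1)^ie_{\ell+i}\,h_i^\perp s_{\lambda^-}$. Therefore
\begin{equation*}
\langle F,s_\lambda\rangle=\sum_{i\geq0}(-1)^i\langle h_i\,e_{\ell+i}^\perp F,s_{\lambda^-}\rangle.
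\end{equation*}
Now use $F[X-1]=\sum_j(-1)^je_j^\perp F$, and compare the components of degree $n-\ell$.
\end{proof}

\begin{proposition}\label{prop:operator}
We have $H[X]\,J_\mu[X-1]=\sum_\nu(-1)^{|\mu|-|\nu|}w_{\mu\nu}J_\nu[X]$. Moreover,
\begin{equation}\label{eq:wN}
w_{\mu\nu}=\frac{(-1)^{|\nu|}q^{n(\mu')}t^{n(\nu)}}{c_\nu c'_\nu}\,\mathcal N_{\nu\mu}(q).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:wN} follows from the definitions, since $\sum_{(i,j)\in\mu}(\mu_i-j)=n(\mu')$. Apply \eqref{eq:skew} with $A=-1$ and $B=(1-q)/(1-t)$. The coefficient of $P_\nu$ in $H[X]P_\mu[X-1]$ is then
\begin{equation*}
\sum_\kappa P_{\mu/\kappa}[-1]\,Q_{\nu/\kappa}\Bigl[\frac{1-q}{1-t}\Bigr].
\end{equation*}
At $u=q$ the alphabet $(t-q/u)/(1-t)$ equals $-1$, so this is the sum in Theorem \ref{thm:CNO}. Multiplying by $c_\mu/c_\nu$ and using \eqref{eq:wN} gives the expansion.
\end{proof}

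When $\nu$ has no more rows than $\mu$, the dependence on the two partitions almost separates.

\begin{proposition}\label{prop:rows}
Let $N=\mu_1$, and suppose $\ell(\nu)\le p\le\ell(\mu)$. Then
\begin{equation*}
c_\nu w_{\mu\nu}=\prod_{(i,j)\in\mu}(q^{j-1}-t^i)\cdot
\frac{1}{c'_\nu}\prod_{(i,j)\in\nu}(q^{j-N}-t^{i-1})\cdot
\prod_{i=1}^p\prod_{j=1}^N\frac{q^{j-1}-q^{\nu_i}t^{\mu'_j-i+1}}{q^{j-1}-t^{\mu'_j-i+1}}.
\end{equation*}
\end{proposition}

\begin{proof}
We have
\begin{equation*}
(q-1)B_\nu=\sum_{i=1}^p(q^{\nu_i}-1)t^{1-i},\qquad (1-t)B^*_\mu=\sum_{j=1}^Nq^{1-j}(1-t^{\mu'_j}).
\end{equation*}
Substitute these in \eqref{eq:ext} and use $(q-1)\sum_{j=1}^Nq^{-j}=1-q^{-N}$. This gives
\begin{equation*}
E_{\nu\mu}=q^{-N}B_\nu+q^{-1}tB^*_\mu+\sum_{i=1}^p\sum_{j=1}^N(q^{\nu_i}-1)\,q^{-j}t^{\mu'_j-i+1},
\end{equation*}
and so
\begin{equation*}
\mathcal N_{\nu\mu}(u)=\prod_{(i,j)\in\nu}(1-uq^{j-1-N}t^{1-i})\prod_{(i,j)\in\mu}(1-uq^{-j}t^i)
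\prod_{i=1}^p\prod_{j=1}^N\frac{1-uq^{\nu_i-j}t^{\mu'_j-i+1}}{1-uq^{-j}t^{\mu'_j-i+1}}.
\end{equation*}
A denominator could vanish at $u=q$ only for $j=1$ and $i=\ell(\mu)+1$, which is excluded. Set $u=q$ and use \eqref{eq:wN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Take $F=J_\mu$ in Lemma \ref{lem:bernstein} and insert Proposition \ref{prop:operator}. Only those $\nu$ with $|\mu|-|\nu|=\ell(\lambda)$ contribute, so the signs cancel and we obtain \eqref{eq:branch}. The second formula follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hook}]
The vanishing for $m\geq N$ is triangularity, so let $m<N$. Since $\lambda^-=(m)$, triangularity leaves only $\nu=(m)$ in \eqref{eq:branch}, and $g_{\mu\lambda}=c_{(m)}w_{\mu,(m)}$. Apply Proposition \ref{prop:rows} with $p=1$. The denominators $q^{j-1}-t^{\mu'_j}$ cancel the bottom cell of each column in the first product. What remains of that product is the last product in \eqref{eq:hookq}. The other factors are
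\begin{gather*}
\frac1{c'_{(m)}}\prod_{j=1}^m(q^{j-N}-1)=q^{\binom{m+1}{2}-mN}\binom{N-1}{m}_{\!q},\\
\prod_{j=1}^N(q^{j-1}-q^mt^{\mu'_j})=q^{\binom m2+m(N-m)}\prod_{j\le m}(1-q^{m+1-j}t^{\mu'_j})\prod_{j>m}(q^{j-m-1}-t^{\mu'_j}).
\end{gather*}
The powers of $q$ cancel, which proves \eqref{eq:hookq}. That formula has $n$ binomial factors besides the $q$-binomial coefficient, and its limit is \eqref{eq:hook1}.
\end{proof}

\begin{remark}
Cancellation does occur in \eqref{eq:branch}. For $\mu=(4)$ and $\lambda=(2,2)$, the terms $\nu=(2)$ and $\nu=(1,1)$ give
\begin{equation*}
f_{\mu\lambda}=3\alpha(\alpha-1)^2(\alpha+2)-\alpha(\alpha-1)(\alpha-2)(\alpha+3)=2\alpha^2(\alpha^2-1).
\end{equation*}
\end{remark}

\section{The $q\to1$ limit for hooks}

We now turn to the first part of Theorem \ref{thm:main}. The roots of \eqref{eq:hook1} are rational and may have either sign. The point is that they leave no integer gaps.

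\begin{definition}
Let $f$ be a real-rooted polynomial with positive leading coefficient. We call $f$ \emph{right-saturated} if every integer $k\geq0$ that is less than or equal to some root of $f$ is itself a root. We call $f$ \emph{left-saturated} if every integer $k\le-1$ that is greater than or equal to some root of $f$ is itself a root.
\end{definition}

Each property is preserved by products. A product of linear factors with positive slopes is right-saturated exactly when, at each integer $k\geq0$ where some factor is nonpositive, some factor vanishes. Criteria of the following kind are due to Brenti \cite{Br}; we include a proof.

\begin{lemma}\label{lem:brenti}
Let $f$ be right-saturated of degree $n$.
\begin{enumerate}
\item If $f=\sum_jG_j\binom\alpha jj!$, then $G(z)=\sum_jG_jz^j$ has nonnegative coefficients and is real-rooted.
\item If $f$ is also left-saturated, then $W(z)=(1-z)^{n+1}\sum_{k\geq0}f(k)z^k$ has nonnegative coefficients and is real-rooted.
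\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the least nonnegative integer that exceeds every root of $f$.

For (1), we obtain $f$ from a positive multiple of $\alpha(\alpha-1)\cdots(\alpha-p+1)$ by multiplying successively by factors $\alpha-\rho$ with $\rho<p$. We claim that at each stage $G=z^pV$, where $V(0)>0$ and all zeros of $V$ are negative. Initially $V$ is constant. Multiplication by $\alpha-\rho$ replaces $G$ by $zG+zG'-\rho G$, and so replaces $V$ by
\begin{equation*}
\widetilde V=(p-\rho+z)V+zV'.
\end{equation*}
This has degree $\deg V+1$, and $\widetilde V(0)>0$. The function $|z|^{p-\rho}e^zV(z)$ vanishes at both ends of $(-\infty,0)$, and its derivative there is a nonvanishing multiple of $\widetilde V$. By Rolle's theorem, $\widetilde V$ has $\deg V+1$ negative zeros, counted with multiplicity. This proves the claim and (1).

For (2), let $p'$ be the least positive integer such that every root exceeds $-p'$. Start from a positive multiple of $\prod_{k=1-p'}^{p-1}(\alpha-k)$, for which $W$ is a positive multiple of $z^p$. Then multiply by the remaining factors $\alpha-\rho$, all of which have $-p'<\rho<p$. We claim that at degree $d$ we have $W=z^pV$, where $\deg V=d+1-p-p'$, $V(0)>0$, and all zeros of $V$ are negative. Multiplication by $\alpha-\rho$ applies $z\,d/dz-\rho$ to the generating series, and so replaces $V$ by
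\begin{equation*}
\widetilde V=(1-z)\bigl((p-\rho)V+zV'\bigr)+(d+1)zV.
\end{equation*}
The constant term is multiplied by $p-\rho>0$. The degree rises by one, and the leading coefficient is multiplied by $p'+\rho>0$. The function $|z|^{p-\rho}(1-z)^{-d-1}V(z)$ vanishes at both ends of $(-\infty,0)$, and Rolle's theorem finishes the induction as before.
\end{proof}

\begin{proposition}\label{prop:saturated}
The polynomial \eqref{eq:hook1} is left- and right-saturated. For each $i\le\ell(\mu)$, the same is true of
\begin{equation}\label{eq:row}
\prod_{j=1}^{\mu_i}\bigl((\mu'_j-i+1)\alpha+\mu_i-j\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $k$. The values at $k$ of the factors of \eqref{eq:hook1} are $A_j=\mu'_jk+m+1-j$ for $1\le j\le N$, and $D_{ij}=(i-1)k+1-j$ for $(i,j)\in\mu$ with $i\geq2$.

Let $k\geq0$. If $D_{ij}\le0$, then the cell $(i,(i-1)k+1)$ lies in $\mu$, and its factor vanishes. If some $A_j\le0$, take the least such $j$; we may assume $A_j<0$. Then $j\geq2$ and $A_{j-1}>0$, which forces $\mu'_{j-1}>\mu'_j$. Also $\mu'_jk+1\le j-1$. Hence the cell $(\mu'_j+1,\mu'_jk+1)$ lies in $\mu$, and its factor $D$ vanishes.

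Let $k\le-1$. There is a root at most $k$ only if some $A_j\geq0$. We have $A_{j+1}\geq A_j-1$ and $A_N<0$, so in that case some $A_j$ is zero.

The argument for $k\le-1$ applies unchanged to \eqref{eq:row}. The largest root of \eqref{eq:row} is $0$, so it is also right-saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:tail}, $f_{\mu\lambda}$ is $f_{\bar\mu\bar\lambda}$ times polynomials of the form \eqref{eq:row}. By Theorem \ref{thm:hook} and Proposition \ref{prop:saturated}, it is either zero, or left- and right-saturated of degree $n$. In the notation of Lemma \ref{lem:brenti}, we have $G(z)=\sum_jb_{n-j}z^j$. We also have $W(z)=\sum_ja_jz^{n-j}$, because $\sum_{k\geq0}\binom{k+j}{n}z^k=z^{n-j}/(1-z)^{n+1}$. The lemma gives nonnegativity and real-rootedness, and integrality was noted in Section \ref{sec:background}.
\end{proof}

\section{Shapes with two long rows}

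If $\lambda_3\le1$, then \eqref{eq:branch} is a single sum whose terms are rational functions. We rearrange its $q\to1$ limit into a sum of right-saturated polynomials. All final identities are polynomial in $\alpha$, so in deriving them we may take $\alpha$ positive and irrational. In this section $P_\nu$ denotes $\lim_{q\to1}P_\nu(x;q,q^\alpha)$.

\begin{definition}
Fix integers $N\geq1$ and $m\geq r\geq0$, with $r<N$. For $0\le v\le r$, put $\nu=(m+v,r-v)$ and $e=\nu_1-\nu_2$, and define
\begin{gather*}
\beta_\nu=\frac{\prod_{j=1}^{\nu_1}(N-j)\prod_{j=1}^{\nu_2}(N-j+\alpha)}{e!\,\nu_2!\,(e+1+\alpha)_{\nu_2}},\qquad
U_\nu=\langle P_\nu,s_{(m,r)}\rangle,\\
\psi(y)=\psi_\nu(y)=(y+\nu_1+\alpha)(y+\nu_2).
\end{gather*}
For a function $F$ of $\nu$, let $\cL(F)=\cL^{\alpha}_{N,m,r}(F)=\sum_{v=0}^r\beta_\nu U_\nu F(\nu)$.
\end{definition}

In two variables we have
\begin{equation*}
P_\nu=(x_1x_2)^{\nu_2}\frac{e!}{(\alpha)_e}\sum_{i=0}^e\frac{(\alpha)_i(\alpha)_{e-i}}{i!\,(e-i)!}\,x_1^{e-i}x_2^i
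\end{equation*}
by \cite[VI, (4.9) and (4.17)]{Mac}. Subtracting the coefficient with $i=v-1$ from the one with $i=v$ gives
\begin{equation}\label{eq:U}
U_\nu=\frac{(m-r+1)\,e!\,(\alpha-1)_v(\alpha)_{e-v}}{(\alpha)_e\,v!\,(e-v+1)!}.
\end{equation}
Note also that a difference of two values of $\psi$ does not depend on $\nu$:
\begin{equation}\label{eq:diff}
\psi(y)-\psi(y')=(y-y')(y+y'+m+r+\alpha).
\end{equation}
We will expand products of values of $\psi$ in terms of
\begin{equation*}
\phi_s=\prod_{i=0}^{s-1}\psi(-i),\qquad \omega_\sigma=\prod_{i=0}^{\sigma-1}\bigl(-\psi(i-r)\bigr).
\end{equation*}

\begin{proposition}\label{prop:moments}
There are rational numbers $C_{s,\sigma}\geq0$, independent of $\alpha$ and equal to zero for $s+\sigma>r$, such that
\begin{equation*}
\cL(\phi_s\omega_\sigma)=C_{s,\sigma}\,(\alpha-1)_\sigma\prod_{i=1}^s(N-i+\alpha).
\end{equation*}
\end{proposition}

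\begin{proof}
Take $\kappa=\varnothing$ and $B=(1-q^{1-N})/(1-t)$ in \eqref{eq:skew}, and use \eqref{eq:spec}. Letting $q\to1$ and changing the signs of the variables gives
\begin{equation*}
\sum_{\ell(\nu)\le2}\beta_\nu P_\nu(x_1,x_2)=(1+x_1)^{N-1}(1+x_2)^{N-1}.
\end{equation*}
By the dual Cauchy identity, $\cL(1)=s_{(m,r)'}(1^{N-1})$. This is nonnegative and independent of $\alpha$.

Next we claim that for $r\geq1$ and any numbers $z_1,z_2,\dots,z_p$,
\begin{align}
\cL^\alpha_{N,m,r}\Bigl(\psi(0)\prod_i\psi(z_i)\Bigr)
&=(N-1)(N-1+\alpha)\,\cL^\alpha_{N-1,m-1,r-1}\Bigl(\prod_i\psi(z_i+1)\Bigr),\label{eq:shift1}\\
\cL^\alpha_{N,m,r}\Bigl(-\psi(-r)\prod_i\psi(z_i)\Bigr)
&=(\alpha-1)(N-1)\frac{m-r+1}{m-r+2}\,\cL^{\alpha+1}_{N-1,m,r-1}\Bigl(\prod_i\psi(z_i)\Bigr).\label{eq:shift2}
\end{align}
On the right, $\psi$ is formed with the new parameters. Both identities hold term by term. In checking this, a tilde marks the quantities on the right.

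For \eqref{eq:shift1}, the term with $\nu_2=0$ vanishes. For the other terms put $\tilde\nu=(\nu_1-1,\nu_2-1)$. Then
\begin{equation*}
\beta_\nu\psi_\nu(0)=(N-1)(N-1+\alpha)\tilde\beta_{\tilde\nu},\qquad U_\nu=\widetilde U_{\tilde\nu},\qquad \psi_\nu(z)=\tilde\psi_{\tilde\nu}(z+1).
\end{equation*}
For \eqref{eq:shift2}, we have $-\psi_\nu(-r)=v(e-v+\alpha)$, so the term with $v=0$ vanishes. For the other terms put $\tilde\nu=(\nu_1-1,\nu_2)$, so that $e$ and $v$ both drop by one. Then $\psi_\nu=\tilde\psi_{\tilde\nu}$ and $e\beta_\nu=(N-1)\tilde\beta_{\tilde\nu}$, while \eqref{eq:U} gives
\begin{equation*}
v(e-v+\alpha)\,U_\nu=e\,(\alpha-1)\frac{m-r+1}{m-r+2}\,\widetilde U_{\tilde\nu}.
\end{equation*}
This proves the claim.

Both steps preserve the condition $r<N$, and both left sides are zero when $r=0$. Applying \eqref{eq:shift1} $s$ times and then \eqref{eq:shift2} $\sigma$ times proves the proposition.
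\end{proof}

\begin{lemma}\label{lem:newton}
For $S\subset\{1,\dots,M\}$, let $s=|S|$, and let $s_j$ be the number of elements of $S$ less than $j$. Then for any $y_1,\dots,y_M$ and any $L\geq0$,
\begin{align}
\prod_{j=1}^M\psi(y_j)&=\sum_{S}\phi_s\prod_{\substack{j\le M\\ j\notin S}}(y_j+s_j)(y_j+\alpha+m+r-s_j),\label{eq:newton1}\\
\prod_{i=M}^{M+L-1}\bigl(-\psi(-i)\bigr)&=\sum_{\sigma=0}^L\omega_\sigma\binom L\sigma(M-r+\sigma)_{L-\sigma}\prod_{i=M}^{M+L-1-\sigma}(\alpha+m-i).\label{eq:newton2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:diff},
\begin{align*}
\psi(y)\phi_s&=\phi_{s+1}+(y+s)(y+\alpha+m+r-s)\phi_s,\\
-\psi(-i)\,\omega_\sigma&=\omega_{\sigma+1}+(i+\sigma-r)(\alpha+m+\sigma-i)\,\omega_\sigma.
\end{align*}
Iterating the first relation gives \eqref{eq:newton1}. The second, with $i=M+L$, gives \eqref{eq:newton2} by induction on $L$. After common factors are removed, the inductive step is the identity
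\begin{equation*}
\binom L{\sigma-1}(M-r+\sigma-1)+\binom L\sigma(M-r+L+\sigma)=\binom{L+1}{\sigma}(M-r+L).\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:tworows}
Let $\lambda,\mu\vdash n$ with $\lambda_3\le1$. Then $f_{\mu\lambda}$ is a sum, possibly empty, of right-saturated polynomials.
\end{proposition}

\begin{proof}
If $\mu=(n)$, then $\alpha^nJ^{(1/\alpha)}_\mu=n!\,h_n[\alpha X]$. By the Cauchy identity and the hook-content formula, $f_{\mu\lambda}$ is a positive multiple of $\prod_{(i,j)\in\lambda}(\alpha+j-i)$, which is right-saturated.

Now let $\ell(\mu)\geq2$. Write $\lambda^-=(m,r)$, and set
\begin{gather*}
N=\mu_1,\qquad M=\mu_2,\qquad L=N-M,\qquad y_j=(\mu'_j-1)\alpha+1-j,\\
R=\prod_{\substack{(i,j)\in\mu\\ i\geq3}}\bigl((i-2)\alpha+1-j\bigr).
\end{gather*}
We may assume $m<N$, since otherwise $f_{\mu\lambda}=0$. By triangularity, only the partitions $\nu=(m+v,r-v)$ contribute to \eqref{eq:branch}. The limit of Proposition \ref{prop:rows} with $p=2$ gives
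\begin{equation*}
f_{\mu\lambda}=\frac{\prod_{(i,j)\in\mu}(i\alpha+1-j)}{\prod_{j=1}^Ny_j(y_j+\alpha)}\,\cL\Bigl(\prod_{j=1}^N\psi(y_j)\Bigr)
=\frac{R}{(M)_L}\,\cL\Bigl(\prod_{j=1}^M\psi(y_j)\prod_{i=M}^{N-1}\bigl(-\psi(-i)\bigr)\Bigr),
\end{equation*}
where we have used $y_j=1-j$ for $j>M$. By Lemma \ref{lem:newton} and Proposition \ref{prop:moments},
\begin{equation}\label{eq:sum}
f_{\mu\lambda}=\sum_{S\subset\{1,\dots,M\}}\ \sum_{\sigma=0}^L C_{s,\sigma}\binom L\sigma\frac{(M-r+\sigma)_{L-\sigma}}{(M)_L}\;T_{S,\sigma}(\alpha),
\end{equation}
where
\begin{multline*}
T_{S,\sigma}=R\cdot\prod_{\substack{j\le M\\ j\notin S}}(y_j+s_j)(y_j+\alpha+m+r-s_j)\\
\times(\alpha-1)_\sigma\prod_{i=1}^s(N-i+\alpha)\prod_{i=M}^{N-1-\sigma}(\alpha+m-i).
\end{multline*}

Consider a term of \eqref{eq:sum} with nonzero coefficient. Then $s+\sigma\le r$. If $\sigma<L$, then $(M-r+\sigma)_{L-\sigma}$ is a nonzero product of consecutive integers ending at $N-1-r\geq0$, so $M-r+\sigma>0$. The same inequality is clear if $\sigma=L$. Hence the coefficient is positive, and
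\begin{equation}\label{eq:bounds}
s\le r\le m<N,\qquad s<M.
\end{equation}
It remains to show that $T=T_{S,\sigma}$ is right-saturated.

All factors of $T$ have positive slope, because $\mu'_j\geq2$ for $j\le M$. For $j\le M$ with $j\notin S$, let $e_j=j-1-s_j$, so that $y_j+s_j=(\mu'_j-1)\alpha-e_j$. As $j$ increases, $e_j$ runs through $0,1,\dots,M-s-1$. In particular $T(0)=0$. Let $k\geq1$ be an integer at which some factor of $T$ is nonpositive. We show that $T(k)=0$, treating each type of factor in turn.

\begin{enumerate}
\item Suppose $(i-2)k+1-j\le0$ for a factor of $R$. Then the cell $(i,(i-2)k+1)$ lies in $\mu$, and so $R(k)=0$.

\item Suppose $(\mu'_j-1)k\le e_j$ for some $j\notin S$, and take the least such $j$. We may assume the inequality is strict. Then $e_j\geq1$, so there is a preceding index $j'\notin S$, and $e_{j'}=e_j-1\geq(\mu'_j-1)k$. The minimality of $j$ forces $\mu'_{j'}>\mu'_j$. Since $e_{j'}+1\le j'$, the cell $(\mu'_j+1,(\mu'_j-1)k+1)$ lies in $\mu$. Thus $R(k)=0$.

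\item By \eqref{eq:bounds} we have $2s_j\le m+r$. So at $\alpha=k$ the factor $y_j+\alpha+m+r-s_j$ is at least $y_j+s_j$. If it is nonpositive, case (2) applies.

\item A factor of $(\alpha-1)_\sigma$ is nonpositive at $k\geq1$ only if it is zero. The factors $N-i+\alpha$ are positive by \eqref{eq:bounds}.

\item Suppose $k+m\le i$ for some $M\le i\le N-1-\sigma$. If $k+m\geq M$, the last product in $T$ vanishes at $k$. Otherwise $k\le M-m-1\le M-s-1$, so $e_j=k$ for some $j\notin S$. If $\mu'_j=2$, then $y_j+s_j=\alpha-k$. If $\mu'_j\geq3$, then $(3,k+1)\in\mu$ because $k+1\le j$, and so $R(k)=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The case of empty tails is contained in part (1). Otherwise apply Proposition \ref{prop:tworows} to $\bar\lambda,\bar\mu$. By Lemma \ref{lem:tail} and Proposition \ref{prop:saturated}, $f_{\mu\lambda}$ is again a sum of right-saturated polynomials. Each summand has nonnegative coefficients in the basis $\binom\alpha jj!$, by Lemma \ref{lem:brenti}(1).
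\end{proof}

\begin{remark}
The polynomials $T_{S,\sigma}$ may have degree less than $n$, and the basis in Conjecture \ref{conj}(A) depends on the degree. For this reason \eqref{eq:sum} does not give the nonnegativity of the $a_j$ term by term. Nor does it give real-rootedness.
\end{remark}

\section{Non-integral exponents}

Let $0<q<1$ and $t=q^k$, with $k>0$ real. Each binomial in \eqref{eq:hookq} then has the sign of the corresponding linear factor of \eqref{eq:hook1} at $\alpha=k$. The factors in Lemma \ref{lem:tail} are positive. Hence $g_{\mu\lambda}(q,q^k)$ and $f_{\mu\lambda}(k)$ have the same sign whenever $\lambda$ is obtained from $\mu$ by replacing its last rows with a hook.

This sign is nonnegative when $k$ is an integer, by Proposition \ref{prop:saturated}. It is also nonnegative when $k\geq\mu_1-1$, since every factor of \eqref{eq:hook1} is then nonnegative. For every other $k$, one of these coefficients is negative.

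\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $p$ be the largest index with $\mu_p>k+1$. Put $\eta=(\mu_p,\mu_{p+1},\dots)$ and $N=\eta_1$. Since $k$ is not an integer,
\begin{equation*}
\eta_2\le\lceil k\rceil<N.
\end{equation*}
Set $m=N-1-\lceil k\rceil$ and $\lambda=(\mu_1,\dots,\mu_{p-1},m+1,1^{|\eta|-m-1})$. By the discussion above, it suffices to show that \eqref{eq:hook1}, with $\eta$ in place of $\mu$, is negative at $\alpha=k$.

For $(i,j)\in\eta$ with $i\geq2$, we have $(i-1)k+1-j\geq k+1-\lceil k\rceil>0$. For $j<N$, we have $\eta'_jk+m+1-j\geq k+1-\lceil k\rceil>0$. Finally $\eta'_N=1$, so the factor with $j=N$ equals $k-\lceil k\rceil<0$. Thus exactly one factor is negative and the others are positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW} P.~Alexandersson, J.~Haglund and G.~Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, J. Comb. \textbf{12} (2021), 215--233.

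\bibitem{Bh} A.~Bhattacharya, \emph{Haglund's positivity conjecture for multiplicity one pairs}, preprint, 2022.

\bibitem{BDHT} A.~Bhattacharya, Z.~Dai, Q.~Hou and E.~Tong, \emph{Changing parameters in Hall--Littlewood functions}, arXiv:2610.41155.

\bibitem{Br} F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem{CNO} E.~Carlsson, N.~Nekrasov and A.~Okounkov, \emph{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. \textbf{14} (2014), 39--61.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012), 1797--1815.

\bibitem{HKOY} J.~Haglund, J.~S.~Kim, J.~Oh and M.~Yoo, \emph{The $e$-expansion of integral form Macdonald polynomials}, arXiv:2610.34772.

\bibitem{HW} J.~Haglund and A.~T.~Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, Electron. J. Combin. \textbf{27} (2020), no.~3.

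\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RW} E.~M.~Rains and S.~O.~Warnaar, \emph{A Nekrasov--Okounkov formula for Macdonald polynomials}, J. Algebraic Combin. \textbf{48} (2018), 1--30.

\bibitem{Y1} M.~Yoo, \emph{A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases}, Ann. Comb. \textbf{16} (2012), 389--410.

\bibitem{Y2} M.~Yoo, \emph{Schur coefficients of the integral form Macdonald polynomials}, Tokyo J. Math. \textbf{38} (2015), 153--173.

\end{thebibliography}

\end{document}
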